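\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Ramanujan congruences at every prime $\ell\ge5$ for almost all multipartition functions and partition diamonds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Du and Yao recently proved congruences modulo all powers of $5$ and $7$ for the partition diamond function $PDN1(n)$ of Andrews and Paule. We show that congruences of this shape are typical at every prime $\ell\ge5$ once the exponents in the generating function vary. For every $M$ prime to $6$ and almost all $k$, the number of $k$-colored partitions of $n$ is divisible by $M$ on a progression $24n\equiv k\pmod{M^\alpha}$. Analogous results hold for $k$-tuples of partition diamonds, for $k$-elongated diamonds, and for eta-quotients of every genus zero level other than $13$. For almost all rational $k$ we obtain infinite families modulo arbitrary powers of $\ell$. We also give, for each $\ell\ge 5$, an explicit colored partition function with such a family.

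\section{Introduction}

We ask how often a partition function has congruences like those of Ramanujan. Put $J_m:=\prod_{n\ge1}(1-q^{mn})$, and let $v_\ell$ be the $\ell$-adic valuation. Watson \cite{Watson} and Atkin \cite{Atkin67} proved that the partition function satisfies
\begin{equation}\label{ram}
p(n)\equiv0\pmod{\ell^\alpha}\qquad\text{whenever}\quad 24n\equiv1\pmod{\ell^\alpha}
\end{equation}
for $\ell=5,11$, and the same modulo $7^{\lfloor\alpha/2\rfloor+1}$ for $\ell=7$. Ahlgren and Boylan \cite{AB} showed that the case $\alpha=1$ fails for all larger primes.

Andrews and Paule \cite{AP14} introduced a function $PDN1(n)$ counting partition diamonds with $(n+1)$ copies of $n$. They found its generating function $J_2^2/J_1^5$ and asked for analogues of \eqref{ram}. Du and Yao \cite{DY} supplied them at $5$ and $7$. For instance, $5^\alpha$ divides $PDN1(n)$ when $5^{2\alpha}$ divides $24n-1$.

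These functions belong to natural one-parameter families. Define
\begin{equation}\label{three}
\sum_{n\ge0}p_k(n)q^n=\frac1{J_1^k},\qquad
\sum_{n\ge0}PDN1_k(n)q^n=\frac{J_2^{2k}}{J_1^{5k}},\qquad
\sum_{n\ge0}d_k(n)q^n=\frac{J_2^k}{J_1^{3k+1}}.
\end{equation}
For a positive integer $k$ they count $k$-colored partitions, $k$-tuples of the above diamonds, and the $k$-elongated diamonds of \cite{AP13}. They also make sense for $k\in\Z_\ell$, with values in $\Z_\ell$.

More generally, fix $N\ge1$ and a prime $\ell\nmid 6N$. For a vector $\br=(r_\delta)_{\delta\mid N}$ with entries in $\Z_\ell$, put
\[
\sum_{n\ge0}P_{\br}(n)q^n:=\prod_{\delta\mid N}J_\delta^{r_\delta},\qquad
\nu_\alpha(\br):=\min\Big\{v_\ell(P_{\br}(n)):\ 24n+\sum_{\delta\mid N}\delta r_\delta\equiv0\!\!\pmod{\ell^\alpha}\Big\}.
\]
We say that $P_{\br}$ has a \emph{Ramanujan congruence} modulo $\ell$ if $\nu_\alpha(\br)\ge1$ for some $\alpha$. It has an \emph{infinite family} at $\ell$ if $\liminf_{\alpha\to\infty}\nu_\alpha(\br)/\alpha>0$.

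For integers $k$, congruences for $p_k$ modulo powers of $2,3,5,7,13$ were found by Atkin \cite{Atkin68}, modulo powers of $11$ by Gordon \cite{Gordon83}, and modulo powers of $17$ by Hughes \cite{Hughes}. For general $\ell$ and $\alpha=1$, congruences are known when $k$ lies in a few special classes modulo $\ell$; see \cite{KO,Boylan} for $p_k$ and \cite{dHS} for $d_k$. Wang \cite{Wang} has recently developed a general theory for a fixed form of integral or half-integral weight. He proves that the valuations are linear in $\alpha$ up to an eventually periodic term, with a slope which may be zero. Rational $k$ were studied in \cite{CW,BCC,BD}. To our knowledge, no infinite family has been proved for a fixed non-integral exponent.

Our first two results concern the functions in \eqref{three}.

\begin{theorem}\label{T1}
Let $M$ be a positive integer prime to $6$. There is $\gamma>0$ such that, for all but $O_M(X^{1-\gamma})$ positive integers $k\le X$, there is an $\alpha$ for which
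\begin{align*}
p_k(n)\equiv PDN1_k(n)&\equiv0\pmod M&&\text{whenever }24n\equiv k\pmod{M^\alpha},\\
d_k(n)&\equiv0\pmod M&&\text{whenever }24n\equiv k+1\pmod{M^\alpha}.
\end{align*}
Moreover, for a set of positive integers $k$ of density one, $p_k$ has a Ramanujan congruence modulo every prime $\ell$ with $5\le\ell\le(\log k)^{1/3}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\ell\ge5$ be prime. There is $\gamma>0$ with the following property. For every $b\ge1$ prime to $\ell$ and every integer $a$ outside $O_\ell(b^{1-\gamma})$ classes modulo $b$, each of $p_{a/b}$, $PDN1_{a/b}$ and $d_{a/b}$ has an infinite family at $\ell$.

No class prime to $b$ is exceptional if $b$ is a sufficiently large power of $2$, or if $b$ is a prime outside a set of primes of relative density zero.
\end{theorem}

The next result is explicit.

\begin{theorem}\label{T3}
Let $\ell\ge5$ be prime, and let $b_\ell(n)$ count the partitions of $n$ in which a part $h$ comes in $1+v_\ell(h)$ colors. For every $m\ge1$,
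\[
b_\ell(n)\equiv0\pmod{\ell^m}\qquad\text{whenever}\quad 24(\ell-1)n\equiv-1\pmod{\ell^{\,2(\ell-1)m-3}}.
\]
The same congruences hold for the coefficients of $J_1^{1/(\ell-1)}$.
\end{theorem}

Note that $b_\ell(n)$ is the sum of $p(n_0)p(n_1)p(n_2)\cdots$ over all solutions of $n_0+\ell n_1+\ell^2n_2+\cdots=n$. So Theorem \ref{T3} is a convolution analogue of \eqref{ram} which holds at every prime $\ell\ge5$.

Theorems \ref{T1} and \ref{T2} come from a zero--one law. The weight of the eta-quotient $\eta^{\br}:=\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$, and its order at the cusps of $\Gamma_0(N)$ with denominator $c\mid N$, are the linear forms
\[
\wt(\br):=\frac12\sum_{\delta\mid N}r_\delta,\qquad
\ord_c(\br):=\frac{N}{24\gcd(c^2,N)}\sum_{\delta\mid N}\frac{\gcd(c,\delta)^2}{\delta}\,r_\delta .
\]
Given integer vectors $\be_0,\dots,\be_s$, consider the exponents
\[
\br(\bz):=\be_0+z_1\be_1+\cdots+z_s\be_s .
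\]
We call this map \emph{admissible} if there is a real vector $\mathbf x$ with
\begin{equation}\label{adm}
\wt(\br(\mathbf x))>2\qquad\text{and}\qquad \ord_c(\br(\mathbf x))<1\quad\text{for all }c\mid N .
\end{equation}
The \emph{digits} of $\bz\in\Z_\ell^s$ are the vectors $\mathbf d_i\in\{0,\dots,\ell-1\}^s$ with $\bz=\sum_{i\ge0}\ell^i\mathbf d_i$. A \emph{word} is a finite nonempty string of digits.

\begin{theorem}\label{T4}
Let $\bz\mapsto\br(\bz)$ be admissible and let $\ell\nmid6N$ be prime. Suppose that $P_{\br(\bz^*)}$ has a Ramanujan congruence modulo $\ell$ for at least one $\bz^*\in\Z_\ell^s$. Then there is a word $\bw$ such that $\nu_\alpha(\br(\bz))\ge m$ whenever the first $\alpha$ digits of $\bz$ contain $m$ disjoint copies of $\bw$. Furthermore, there is $\gamma>0$ such that:
\begin{enumerate}
\item[(i)] $\nu_\alpha(\br(\bz))\ge\gamma\alpha$ for all $\bz$ outside $O(\ell^{(s-\gamma)\alpha})$ classes modulo $\ell^\alpha$;
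\item[(ii)] $P_{\br(\bz)}$ has an infinite family at $\ell$ for Haar-almost all $\bz\in\Z_\ell^s$;
\item[(iii)] for $b\ge1$ prime to $\ell$, $P_{\br(\bz)}$ has an infinite family at $\ell$ for all $\bz\in b^{-1}\Z^s$ outside $O(b^{s-\gamma})$ classes modulo $\Z^s$.
\end{enumerate}
The constants depend only on $\ell$ and on $\be_0,\dots,\be_s$.
\end{theorem}

Thus a single congruence modulo $\ell$ for one exponent forces congruences modulo all powers of $\ell$ for almost every exponent.

\begin{corollary}\label{C}
Let $N\le10$ or $N\in\{12,16,18,25\}$. For every prime $\ell\nmid6N$, the conclusions of Theorem \ref{T4} hold for the set of all eta-quotients of level $N$, that is, for $\br(\bz)=\bz$.
\end{corollary}

These are the levels for which $X_0(N)$ has genus zero, apart from $13$.

The proofs follow the iterates of the $U_\ell$-operator, divided by the power of $\ell$ gained so far. Modulo $\ell$, these iterates move through spaces of modular forms which depend on the digits of the exponent. Condition \eqref{adm} lets us choose digits after which the space is spanned by one eta-quotient, whatever happened before. Further digits turn this eta-quotient into the one with a known congruence, and we gain a factor $\ell$.

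To repeat this step after dividing by $\ell$, we use Katz's theory of the canonical subgroup \cite{Katz}. Its use for partition congruences is due to Calegari \cite{Calegari} and Wang \cite{Wang}, and Lemma \ref{Lss} below is a standard estimate of this kind. Passing through the smallest space in a Frobenius orbit is also the idea behind Bouw's bound for the $p$-rank of a cyclic cover \cite{Bouw}.

Section \ref{S2} contains the facts we need about overconvergent forms. In Section \ref{S3} we prove a criterion for divisibility by $\ell^m$ and deduce Theorem \ref{T3}. The other results are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

Fix $N$ and a prime $\ell\nmid6N$, and write $v=v_\ell$. Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$. Let $\mathcal X$ be a connected component of the compactified modular curve of full level $6N$ over $\mathcal O$, with Hodge bundle $\omega$. This curve only serves to provide local coordinates. All our forms have level $\Gamma_0(N)$, so they depend only on an elliptic curve $E$ and a cyclic subgroup $G$ of order $N$.

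The Eisenstein series $E_{\ell-1}$ lifts the Hasse invariant $A$. The form $A$ has $q$-expansion $1$, simple zeros at the supersingular points of $\mathcal X$, and no other zeros. For $\delta\mid N$, the form $\Delta(\delta\tau)$ is invertible over $\mathcal O$ away from the cusps, and its leading coefficient at each cusp is a unit. So if $24$ divides an integer vector $\bB$, then $\eta^{\bB}$ and its reduction modulo $\ell$ have no zeros or poles outside the cusps, where their orders on $X_0(N)$ are $\ord_c(\bB)$.

Values of forms are measured against an integral generator of $\omega$. The \emph{height} of $E$ is $\min\{1,v(E_{\ell-1}(E))\}$. For even $K\ge0$, let $\mathcal M_K$ be the space of rigid analytic forms of weight $K$ and level $\Gamma_0(N)$ over $\mathcal O[1/\ell]$ on the region of height less than $\ell/(\ell+1)$. This region includes the cusps.

By \cite[\S\S2.6--2.7]{Katz}, each $f\in\mathcal M_K$ has an expansion $f=\sum_{n\ge0}g_nE_{\ell-1}^{-n}$. Here the $g_n$ are holomorphic forms on $\mathcal X$, we have $v(g_n)-\rho n\to\infty$ for every $\rho<\ell/(\ell+1)$, and $\min_n v(g_n)$ is the valuation of the $q$-expansion of $f$.

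At each supersingular point, choose a generator of $\omega$ and let $t$ be the value of $E_{\ell-1}$ against it. The completed local ring is then $\mathcal O[[t]]$, and $f$ has a Laurent expansion
\[
f=\sum_{i\in\Z}c_i(f)\,t^i\qquad\text{on}\quad 0<v(t)<\frac{\ell}{\ell+1}.
\]
Suppose that the $q$-expansion of $f$ is integral. Then all $g_n$ are integral, and hence so are all $c_i(f)$. The reduction $\bar f$ is a meromorphic form modulo $\ell$, holomorphic outside the supersingular points, and its expansion at such a point is $\sum_i \overline{c_i(f)}\,t^i$.

We next recall the theory of the canonical subgroup \cite[Theorems 3.1 and 3.10.7, \S3.11]{Katz}. A curve $E$ of height less than $\ell/(\ell+1)$ has a canonical subgroup of order $\ell$. The operator $U:\sum a(n)q^n\mapsto\sum a(\ell n)q^n$ preserves $\mathcal M_K$, and
\begin{equation}\label{U}
(Uf)(E,G)=\frac1\ell\sum_C\pi_C^*\,f(E/C,\pi_CG),
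\end{equation}
where $C$ runs over the $\ell$ other subgroups of order $\ell$ and $\pi_C:E\to E/C$ is the quotient map. If $E$ has height $\ell\rho$ with $0<\rho<1/(\ell+1)$, then each $E/C$ has height $\rho$. The $\ell-1$ nonzero points of $C$ have valuation $\rho/(\ell-1)$ in the formal group of $E$. Up to a unit, their product is the linear coefficient of $\pi_C$. So $\pi_C^*$ takes an integral generator of $\omega$ to an element of valuation $\rho$.

\begin{lemma}\label{Lss}
Let $f\in\mathcal M_K$ and $m,o\in\mathbb R$. Suppose that, at every supersingular point and for all $i$,
\begin{equation}\label{type}
v(c_i(f))\ge m+\max\Big\{0,\ \frac{\ell}{\ell+1}(o-i)\Big\}.
\end{equation}
Then, at every supersingular point and for all $i$,
\[
v(c_i(Uf))\ge m+\frac{\ell}{\ell+1}\Big(\frac{o+K-\ell-1}{\ell}-i\Big).
\]
\end{lemma}

\begin{proof}
Let $0<\rho<1/(\ell+1)$ be rational. By \eqref{type}, $v(c_i(f))+i\rho\ge m+o\rho$ for all $i$. So $f$ has valuation at least $m+o\rho$ at every point of height $\rho$. By \eqref{U}, $Uf$ has valuation at least $m-1+(o+K)\rho$ at every point of height $\ell\rho$. Cauchy's inequality on the circle $v(t)=\ell\rho$ gives
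\[
v(c_i(Uf))\ge m-1+(o+K-\ell i)\rho .
\]
Now let $\rho$ tend to $1/(\ell+1)$.
\end{proof}

\begin{lemma}\label{Lcusp}
Let $c\mid N$. If $f\in\mathcal M_K$ has order at least $x$ at every cusp with denominator $c$, then $Uf$ has order at least $x/\ell$ at every such cusp.
\end{lemma}

\begin{proof}
These cusps are the pairs $(\mathbb G_m/q^{\Z},G)$ with $|G\cap\mu_N|=c$, and they all have the same width. The quotients in \eqref{U} are the curves $\mathbb G_m/q_1^{\Z}$ with $q_1^\ell=q$. The map $\pi_C$ is an isomorphism on $N$-torsion and preserves $\mu_N$. So each term of \eqref{U} is an expansion of $f$ at a cusp with denominator $c$, in the variable $q_1$.
\end{proof}

\section{Congruences modulo the powers of $\ell$}\label{S3}

\subsection{The generating functions}

Put $Q:=24(\ell-1)$. In order to include $b_\ell(n)$, we work with a wider class of products. Let $\br_0,\br_1,\dots$ be vectors indexed by the divisors of $N$, with entries in $\Z_\ell$, and set
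\begin{equation}\label{prod}
\sum_{n\ge0}P(n)q^n:=\prod_{i\ge0}\prod_{\delta\mid N}J_{\delta\ell^i}^{\,r_{i,\delta}},\qquad \br:=\sum_{i\ge0}\ell^i\br_i .
\end{equation}
If $\br_i=0$ for all $i\ge1$, then $P=P_{\br}$.

Fix a vector $\br^*$ and integers $\beta,g\ge1$ with $\nu_\beta(\br^*)\ge1$. We call an index $j\ge0$ \emph{good} for $\br$ if there is an integer vector $\ba$ such that
\begin{equation}\label{good}
\br+\ba\equiv\ell^j\br^*\pmod{\ell^{j+\beta}},\qquad
\wt(\ba)\ge\big(2+(\ell+1)\ell^{-g}\big)\ell^j,
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(a)] $\ba\equiv0\pmod Q$, and $\ord_c(\ba)<\ell^j$ for all $c\mid N$;
\item[(b)] $N=1$, and $\ba=a$ satisfies $a\equiv0\pmod{2(\ell-1)}$ and $a<8\ell^j$.
\end{enumerate}
Alternative (b) is needed only for Theorem \ref{T3}.

\begin{theorem}\label{crit}
Let $j_1,\dots,j_m$ be good for $\br$, with $j_{u+1}\ge j_u+\beta+g$ for $1\le u<m$. Put $\alpha=j_m+\beta$. Then
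\[
P(n)\equiv0\pmod{\ell^m}\qquad\text{whenever}\quad 24n+\sum_{\delta\mid N}\delta r_\delta\equiv0\pmod{\ell^\alpha}.
\]
\end{theorem}

We first pass to classical forms. For $0\le i<\alpha$, choose a vector $\bR_i$ of positive multiples of $Q$ with $\bR_i\equiv\br_i\pmod{\ell^{\alpha+m}}$. Then $H_i:=\eta^{\bR_i}$ is a product of forms $\Delta(\delta\tau)$. Define
\[
f_0:=1,\qquad f_{j+1}:=U(H_jf_j),\qquad
K_j:=\sum_{i<j}\wt(\bR_i),\qquad \bS_j:=\sum_{i<j}\ell^i\bR_i .
\]
Thus $f_j\in\mathcal M_{K_j}$ has integer coefficients, and $\ell-1$ divides $K_j$. The rule $U(f(q)h(q^\ell))=h(q)\,Uf(q)$ gives
\[
f_\alpha=U^\alpha\Big(\prod_{i<\alpha}H_i(q^{\ell^i})\Big).
\]
By the binomial theorem, $(1-x)^{\ell^{\alpha+m}}\equiv(1-x^{\ell^\alpha})^{\ell^m}\pmod{\ell^m}$. This congruence may be raised to any power in $\Z_\ell$. Hence
\[
\prod_{i<\alpha}H_i(q^{\ell^i})\equiv q^{e}\,h(q^{\ell^\alpha})\sum_{n\ge0}P(n)q^n\pmod{\ell^m},
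\]
where $h\in1+q\Z_\ell[[q]]$ and $24e\equiv\sum_\delta\delta r_\delta\pmod{\ell^\alpha}$. So the conclusion of Theorem \ref{crit} is equivalent to
\begin{equation}\label{goal}
f_\alpha\equiv0\pmod{\ell^m}.
\end{equation}

The following lemma measures the effect of each division by $\ell$. For $j=1$ and $m_1=0$, its statement about supersingular points is Serre's bound for the filtration of $Uf$ \cite[\S2.2]{Serre}.

\begin{lemma}\label{Lkey}
Let $j\le\alpha$, and let $0=m_0\le m_1\le\dots\le m_j$ be integers with $f_i\equiv0\pmod{\ell^{m_i}}$ for all $i\le j$. Put
\[
x_j:=\frac{\wt(\bS_j)}{\ell^j}+(\ell^2-1)\sum_{i=1}^j(1+m_i-m_{i-1})\,\ell^{\,i-j-1}.
\]
Then the reduction of $\ell^{-m_j}f_j$ has order at least $(K_j-x_j)/(\ell-1)$ at every supersingular point. It has order at least $\ord_c(\bS_j)/\ell^j$ at every cusp with denominator $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lcusp} and induction, the bound at the cusps holds for $f_j$. It therefore holds for the reduction.

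Put $o_j:=(K_j-x_j)/(\ell-1)$. We prove by induction that $f_j$ satisfies \eqref{type} with $(m,o)=(m_j,o_j)$. This suffices, because then $v(c_i(f_j))>m_j$ for $i<o_j$. For $j=0$ we have $f_0=1$ and $o_0=0$, so the claim is clear.

Assume the claim for $j$. The right side of \eqref{type} is non-increasing in $i$, and $H_j$ has local expansions in $\mathcal O[[t]]$. So $H_jf_j\in\mathcal M_{K_{j+1}}$ satisfies \eqref{type} with the same pair $(m_j,o_j)$. Write $\mu=m_{j+1}-m_j$. Lemma \ref{Lss} gives
\[
v(c_i(f_{j+1}))\ge m_{j+1}+\frac{\ell}{\ell+1}(o'-i),\qquad
o':=\frac{o_j+K_{j+1}-(\ell+1)(1+\mu)}{\ell}.
\]
We also have $v(c_i(f_{j+1}))\ge m_{j+1}$, since $\ell^{-m_{j+1}}f_{j+1}$ has an integral $q$-expansion. Finally,
\[
K_{j+1}-(\ell-1)o'=\frac{x_j+\wt(\bR_j)+(\ell^2-1)(1+\mu)}{\ell}=x_{j+1},
\]
so $o'=o_{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

We show by induction on $u$ that $f_{j_u+\beta}\equiv0\pmod{\ell^u}$. The case $u=m$ is \eqref{goal}.

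Let $j=j_u$, and let $\ba$ be the vector attached to $j$. For $i\le j$, let $m_i$ be the number of $u'<u$ with $j_{u'}+\beta\le i$. Divisibility by a power of $\ell$ passes from $f_i$ to $f_{i+1}$. So the induction hypothesis gives $f_i\equiv0\pmod{\ell^{m_i}}$, and $m_j=u-1$. Let $\bar f$ be the reduction of $\ell^{1-u}f_j$. If $\bar f=0$ there is nothing to prove, so assume $\bar f\ne0$. Put
\[
\bB:=\frac{\bS_j+\ba}{\ell^j}.
\]
This is an integer vector by \eqref{good}. It is divisible by $Q$ in case (a) and by $2(\ell-1)$ in case (b). In both cases $\ell-1$ divides $\wt(\bB)$, so we may define
\[
\psi:=\bar f\,A^{(\wt(\bB)-K_j)/(\ell-1)}.
\]
This form has weight $\wt(\bB)$ and the same $q$-expansion as $\bar f$.

\smallskip
\emph{Step 1: $\psi$ is holomorphic.} The differences $m_i-m_{i-1}$ are $0$ or $1$, and they vanish for $i>j-g$. Summing two geometric series and using \eqref{good}, we find
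\[
x_j<\frac{\wt(\bS_j)}{\ell^j}+(\ell+1)+(\ell+1)\ell^{-g}\le\wt(\bB)+\ell-1 .
\]
By Lemma \ref{Lkey}, the order of $\psi$ at a supersingular point is at least $(\wt(\bB)-x_j)/(\ell-1)>-1$. This order is an integer, so it is nonnegative.

\smallskip
\emph{Step 2: $24$ divides $\bB$, and $\psi$ is a constant multiple of $\eta^{\bB}$.} In case (a), the quotient $\psi/\eta^{\bB}$ is a rational function on $X_0(N)$ over $\overline{\mathbb F}_\ell$, regular outside the cusps. By Lemma \ref{Lkey}, its order at a cusp with denominator $c$ is at least
\[
\frac{\ord_c(\bS_j)}{\ell^j}-\ord_c(\bB)=-\frac{\ord_c(\ba)}{\ell^j}>-1 .
\]
So it has no poles, and it is constant.

In case (b), write $\bB=B$ and let $n$ be the order of $\psi$ at infinity. Lemma \ref{Lkey} gives $24n\ge B-a/\ell^j>B-8$. Hence $\psi/\Delta^n$ is a nonzero holomorphic form of level one and weight $B/2-12n<4$. Such forms are polynomials in $E_4$ and $E_6$, since $\ell\ge5$. So this one is a constant, and $B=24n$.

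\smallskip
\emph{Step 3: the next $\beta$ steps give a factor $\ell$.} By Step 2 and the congruence $H(q^{\ell})\equiv H(q)^{\ell}\pmod\ell$, there is an integer $\lambda$ such that
\[
\ell^{1-u}f_{j+\beta}\equiv\lambda\,U^\beta\Big(\eta^{\bB}\prod_{i<\beta}H_{j+i}(q^{\ell^i})\Big)
\equiv\lambda\,U^\beta(\eta^{\bB'})\pmod\ell,\qquad
\bB':=\frac{\bS_{j+\beta}+\ba}{\ell^j}.
\]
By \eqref{good}, $\bB'\equiv\br^*\pmod{\ell^\beta}$. So, modulo $\ell$, the series $\eta^{\bB'}$ is the product of a series in $q^{\ell^\beta}$ and $q^{e'}\sum_nP_{\br^*}(n)q^n$, where $24e'\equiv\sum_\delta\delta r^*_\delta\pmod{\ell^\beta}$. Since $\nu_\beta(\br^*)\ge1$, we get $U^\beta(\eta^{\bB'})\equiv0\pmod\ell$. Hence $f_{j+\beta}\equiv0\pmod{\ell^u}$. \qed

\subsection{Proof of Theorem \ref{T3}}

We use Jacobi's identity and an identity of Ramanujan and Gordon \cite{Gordon61}:
\[
J_1^3=\sum_{n\ge0}(-1)^n(2n+1)q^{n(n+1)/2},\qquad
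\frac{J_1^5}{J_2^2}=\sum_{n\in\Z}(6n+1)q^{n(3n+1)/2}.
\]
We have $12n(n+1)+3=3(2n+1)^2$ and $12n(3n+1)+1=(6n+1)^2$. So for every prime $\ell\ge5$,
\begin{equation}\label{seed}
\nu_1(\br^*)\ge1\qquad\text{if $\br^*$ is the exponent vector of }J_1^3\text{ or of }J_1^5/J_2^2 .
\end{equation}

Take $N=1$. The generating function of $b_\ell$ is $\prod_{i\ge0}J_{\ell^i}^{-1}$. Both this product and $J_1^{1/(\ell-1)}$ have the form \eqref{prod}, with
\[
r=-\sum_{i\ge0}\ell^i=\frac1{\ell-1}.
\]
Take $r^*=3$, $\beta=1$ and $g=3$. For $u\ge1$, put
\[
j=j_u:=2(\ell-1)u-4,\qquad a:=4\ell^j+\sum_{i<j}\ell^i .
\]
Then $r+a\equiv3\ell^j\pmod{\ell^{j+1}}$ and $a<8\ell^j$. Also,
\[
\frac{\wt(a)}{\ell^j}\ge2+\frac1{2\ell}\ge2+\frac{\ell+1}{\ell^3}.
\]
Modulo $2(\ell-1)$ we have $\ell^i\equiv1+i(\ell-1)$. Since $4\mid j$, it follows that
\[
a\equiv4+j+(\ell-1)\binom j2\equiv4+j\equiv0\pmod{2(\ell-1)}.
\]
So every $j_u$ is good, by alternative (b). As $j_{u+1}-j_u\ge8>\beta+g$, Theorem \ref{crit} applies with $\alpha=2(\ell-1)m-3$. \qed

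\section{Congruences for almost all exponents}\label{S4}

\subsection{A fundamental lemma}

Assume the hypotheses of Theorem \ref{T4}, and let $\mathbf x$ satisfy \eqref{adm}. Put $\br^*=\br(\bz^*)$, and choose $\beta\ge1$ with $\nu_\beta(\br^*)\ge1$. Choose $g\ge1$ so large that $\br(\mathbf x)$ lies in the open set
\[
\Omega:=\{\mathbf y:\ \wt(\mathbf y)>2+(\ell+1)\ell^{-g},\ \ \ord_c(\mathbf y)<1\text{ for all }c\mid N\}.
\]

\begin{lemma}\label{Lword}
There is a word $\bw$ with the following property. If $\bw$ occupies the digit positions $i_1,\dots,i_2-1$ of some $\bz\in\Z_\ell^s$, then some index $j$ with $i_1+g\le j\le i_2-\beta$ is good for $\br(\bz)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the maximum norm on $\mathbb R^s$. Since $\Omega$ is open, there is an integer $L_0\ge g$ such that
\begin{equation}\label{near}
\br(\mathbf x')-\ell^{-j}\be_0\in\Omega\qquad\text{if } j\ge L_0\text{ and }\|\mathbf x'-\mathbf x\|\le(Q+1)\ell^{-L_0}.
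\end{equation}
We have $\ell^{24}\equiv1\pmod Q$, because $\sum_{i<24}\ell^i\equiv12(1+\ell)\equiv0\pmod{24}$.

Let $\mathbf p_i:=\sum_{h<i}\ell^h\mathbf d_h$ be the truncation of $\bz$. Define the \emph{state} at position $i$ to be the pair $(i\bmod24,\ \mathbf p_i\bmod Q)$. There are finitely many states. The state at $i$ and the digit $\mathbf d_i$ determine the state at $i+1$.

We first attach a block of digits to each state. Choose $L\ge L_0$ with $24\mid i+L$. Then choose $\mathbf u'\in\Z^s$ with
\[
\ell^i\mathbf u'\equiv\mathbf p_i\pmod Q,\qquad\|\mathbf u'-\ell^L\mathbf x\|\le Q .
\]
These conditions depend only on the state, and we make one choice for each state. The \emph{block} of the state consists of the first $L+\beta$ digits of $\ell^L\bz^*-\mathbf u'$.

Suppose that the digits of $\bz$ from position $i$ onward begin with the block of the state at $i$. We claim that $j:=i+L$ is good. Put $\mathbf u:=\ell^i\mathbf u'-\mathbf p_i$. Then
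\[
\bz+\mathbf u\equiv\ell^j\bz^*\pmod{\ell^{j+\beta}},\qquad
\mathbf u\equiv0\pmod Q,\qquad
\|\ell^{-j}\mathbf u-\mathbf x\|\le(Q+1)\ell^{-L}.
\]
Take
\[
\ba:=(\ell^j-1)\be_0+u_1\be_1+\dots+u_s\be_s .
\]
Then $\br(\bz)+\ba\equiv\ell^j\br^*\pmod{\ell^{j+\beta}}$, and $Q$ divides $\ba$ because $24\mid j$. By \eqref{near}, the vector $\ell^{-j}\ba=\br(\ell^{-j}\mathbf u)-\ell^{-j}\be_0$ lies in $\Omega$. So \eqref{good} and (a) hold, and the claim follows.

It remains to find one word that works for all states. List the states as $\sigma_1,\dots,\sigma_T$, and let $\bw_0$ be the empty string. Given $\bw_{h-1}$, start in the state $\sigma_h$ and read $\bw_{h-1}$. Form $\bw_h$ by appending to $\bw_{h-1}$ the block of the state so reached. Put $\bw:=\bw_T$.

If a copy of $\bw$ begins in the state $\sigma_h$, then the claim applies to its $h$-th block. This gives a good index $j$. We have $j\ge i_1+L\ge i_1+g$, and $j+\beta\le i_2$ because the block lies inside $\bw$.
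\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Suppose that the first $\alpha$ digits of $\bz$ contain $m$ disjoint copies of $\bw$. Lemma \ref{Lword} gives good indices $j_1,\dots,j_m$ with $j_{u+1}\ge j_u+\beta+g$ and $j_m+\beta\le\alpha$. Since $\nu_\alpha$ is nondecreasing in $\alpha$, Theorem \ref{crit} yields $\nu_\alpha(\br(\bz))\ge m$.

Let $W$ be the length of $\bw$, and put $\theta=\ell^{-sW}$. Cut the first $\alpha$ digits into $n=\lfloor\alpha/W\rfloor$ consecutive strings of length $W$, ignoring any remainder. If $\bz$ is uniform modulo $\ell^\alpha$, these strings are independent, and each equals $\bw$ with probability $\theta$. By Chernoff's inequality, the probability that at most $\theta n/2$ of them equal $\bw$ is at most $e^{-\theta n/8}$. Hence there is $0<\gamma<1$ such that
\begin{equation}\label{count}
\begin{gathered}
\text{all but $O(\ell^{(s-\gamma)\alpha})$ strings of $\alpha$ digits}\\
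\text{contain at least $\gamma\alpha$ disjoint copies of $\bw$.}
\end{gathered}
\end{equation}
This proves (i), and (ii) follows from the Borel--Cantelli lemma.

For (iii) we may assume $b>1$. We discard the $O(b^{s-1})$ classes in which some coordinate of $\bz$ is an integer. Let $\bz'\in(-1,0)^s$ represent the class of $\bz$, and let $e$ be the order of $\ell$ modulo $b$.

The tail $(\bz-\mathbf p_j)/\ell^j$ lies in $b^{-1}\Z^s$ and has no integral coordinate. The coordinates of $\mathbf p_j$ lie in $[0,\ell^j-1]$, so the tail lies in $(-1,0)^s$ for large $j$. If $e\mid j$, it is congruent to $\bz$ modulo $\Z^s$. So it equals $\bz'$ for all large multiples $j$ of $e$. It follows that the digits of $\bz'$ are periodic, and that the digits of $\bz$ eventually agree with them. If $\bw$ occurs in $\bz'$ at all, then the number of disjoint copies among the first $\alpha$ digits of $\bz$ grows linearly, and we obtain an infinite family.

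Finally, choose $\alpha$ with $\ell^{\alpha-1}<b\le\ell^\alpha$. The $(b-1)^s$ vectors $\bz'$ are distinct modulo $\ell^\alpha$. By \eqref{count}, only $O(b^{s-\gamma})$ of them contain no copy of $\bw$. \qed

\subsection{Proofs of Corollary \ref{C} and Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Corollary \ref{C}]
Let $I$ be the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$, and let $\kappa$ be its number of cusps. By the valence formula, the orders of $\eta^{\br}$ at the cusps add up to $I\wt(\br)/12$.

The rational linear map $\br\mapsto(\ord_c(\br))_{c\mid N}$ is invertible. Indeed, an eta-quotient with no zeros or poles at the cusps has weight zero and is constant, and this forces $\br=0$. So for any $\varepsilon>0$ there is a real vector all of whose orders equal $1-\varepsilon$. Its weight is $12(1-\varepsilon)\kappa/I$. Thus \eqref{adm} can be satisfied if $I<6\kappa$, which holds in every case:
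\[
\begin{array}{c|cccccccccccccc}
N&1&2&3&4&5&6&7&8&9&10&12&16&18&25\\\hline
I&1&3&4&6&6&12&8&12&12&18&24&24&36&30\\
\kappa&1&2&2&3&2&4&2&4&4&4&6&6&8&6
\end{array}
\]
By \eqref{seed}, $J_1^3$ provides the required Ramanujan congruence.
\end{proof}

Theorem \ref{T4} also applies, with $s=1$ and $z=k$, to each function in \eqref{three} and every prime $\ell\ge5$. The following table gives a value $x$ satisfying \eqref{adm} and a value $z^*$ covered by \eqref{seed}.
\[
\begin{array}{c|c|ccc|cc}
&N&x&\text{weight}&\text{cusp orders}&z^*&\text{product at }z^*\\\hline
p_k&1&-5&5/2&5/24&-3&J_1^3\\
PDN1_k&2&-2&3&2/24,\ 16/24&-1&J_1^5/J_2^2\\
d_k&2&-3&5/2&2/24,\ 13/24&-2&J_1^5/J_2^2
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{T1}]
For each prime $\ell\mid M$ and each of the three functions, apply Theorem \ref{T4}(i) with $\alpha_\ell=\lfloor\log_\ell X\rfloor$. Let $\gamma$ be the least of the resulting constants. This excludes $O_M(X^{1-\gamma})$ integers $k\le X$. For large $X$ we have $\gamma\alpha_\ell\ge v_\ell(M)$. So the first assertion holds with $\alpha=\max_\ell\alpha_\ell$.

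The second assertion needs a bound which is uniform in $\ell$. We apply Theorem \ref{crit} directly, with $N=1$, $r=-k$, $r^*=3$ and $\beta=g=m=1$. It shows that $p_k$ has a Ramanujan congruence modulo $\ell$ if there are $j$ and $a$ with
\begin{equation}\label{explicit}
k\equiv a-3\ell^j\pmod{\ell^{j+1}},\qquad Q\mid a,\qquad 8\ell^j\le a<24\ell^j .
\end{equation}
Fix a class modulo $\ell^{3i}$, and let $j=3i+2$. The multiples $a$ of $Q$ which lie in this class and in $[8\ell^j,24\ell^j)$ form a progression with difference $Q\ell^{3i}$. It has at least $\lfloor16\ell^2/Q\rfloor\ge\ell/2$ terms, and fewer than $\ell^3$. So its terms are distinct modulo $\ell^{3i+3}$. Hence at least $\ell/2$ of the $\ell^3$ lifts of the class modulo $\ell^{3i+3}$ satisfy \eqref{explicit}.

Apply this for $0\le i<n$, where $n=\lfloor\frac13\log_\ell X\rfloor$. The number of $k\le X$ for which $p_k$ has no Ramanujan congruence modulo $\ell$ is then at most
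\[
2X\Big(1-\frac1{2\ell^2}\Big)^n\le2Xe^{-n/(2\ell^2)}.
\]
For $\ell\le(\log X)^{1/3}$ we have $n/\ell^2\gg(\log X)^{1/3}/\log\log X$. The sum of these bounds over all such $\ell$ is $o(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is Theorem \ref{T4}(iii). For the second, fix one of the three functions and its word $\bw$. Let $\mathcal E_b$ be the set of classes $a$ prime to $b$ for which $\bw$ occurs only finitely often in the digits of $-a/b$. By the proof of (iii), we have $|\mathcal E_b|=O(b^{1-\gamma})$, and it suffices to show that $\mathcal E_b$ is empty.

Multiplication by $\ell$ shifts the digits, so it preserves $\mathcal E_b$. A nonempty $\mathcal E_b$ therefore has at least $e$ elements, where $e$ is the order of $\ell$ modulo $b$. If $b$ is a power of $2$, then $e\gg_\ell b$. So $\mathcal E_b$ is empty for large powers of $2$.

Now let $b$ be prime. Each number $\ell^e-1$ has $O_\ell(e)$ prime factors, so only $O_\ell(X^{2/3})$ primes $b\le X$ have $e<b^{1/3}$. Assume that $e\ge b^{1/3}$. For $0<a<b$, put $D=a(\ell^e-1)/b$. Then
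\[
-\frac ab=\sum_{i\ge0}D\ell^{ei}\ \text{ in }\Z_\ell,\qquad \frac ab=\sum_{i\ge1}D\ell^{-ei}\ \text{ in }\mathbb R .
\]
So $\bw$ occurs in $-a/b$ exactly when its reverse occurs in the real base-$\ell$ expansion of $a/b$. This means that the fractional part of some $\ell^ja/b$ lies in a certain interval of length $\ell^{-W}$, which depends only on $\bw$.

Bourgain, Glibichuk and Konyagin \cite{BGK} proved that, for some absolute $\varepsilon>0$,
\[
\sum_{x\in H}\exp(2\pi i\,yx/b)\ll|H|\,b^{-\varepsilon}
\]
for all subgroups $H\subset\mathbb F_b^\times$ with $|H|\ge b^{1/3}$ and all $y\in\mathbb F_b^\times$. Take $H$ to be the subgroup generated by $\ell$. By the Erd\H{o}s--Tur\'an inequality, the interval is hit for every $a$ once $b$ is large. So $\mathcal E_b$ is empty.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{crit} depends on the product \eqref{prod} only through $\br$. So each infinite family obtained here for $p_k$ has a counterpart with integer coefficients. If $k=\sum_ik_i\ell^i$ is the digit expansion, then the same lower bounds hold for the number of partitions in which a part $h$ comes in $k_0+\dots+k_{v_\ell(h)}$ colors.

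Our results have three limitations. First, the digits of an integer are eventually constant. For typical integer exponents we therefore obtain a finite tower of congruences, of height proportional to $\log k$, and we make no new claim about $p(n)$ or $PDN1(n)$ themselves. Second, we prove only lower bounds for $\nu_\alpha$, and we have not determined its typical growth rate. Third, \eqref{adm} forces $I<6\kappa$, so the method stops at the levels of Corollary \ref{C}. We do not know whether almost all eta-quotients of an arbitrary level $N$ have a Ramanujan congruence modulo each prime $\ell\nmid6N$.

\end{document}
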